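\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\title{Odd covers and the theorems of Luna and Sumihiro for algebraic supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\lie}[1]{\mathfrak{#1}}
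\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\0}{{\ol{0}}}
\newcommand{\1}{{\ol{1}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\begin{document}

\begin{abstract}
We prove that an algebraic superstack with affine stabilizers is \'etale locally a quotient of an affine superscheme by $GL(m|n)$ near any point with quasireductive stabilizer. The stabilizer itself can always replace $GL(m|n)$, as in the theorems of Luna and Alper--Hall--Rydh, if and only if it is linearly reductive or its Lie superalgebra is one of five exceptions. We then extend Sumihiro's equivariant completion theorem to actions of affine algebraic supergroups.
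\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of algebraic group actions rests on two theorems. Luna's slice theorem \cite{Luna} describes a neighborhood of an orbit through an action of its stabilizer, and Sumihiro's theorem \cite{Sumihiro} embeds a normal variety with a group action into a complete one. Alper, Hall and Rydh \cite{AHR} extended the first theorem to algebraic stacks, and in that form it is a basic tool for constructing moduli spaces \cite{AHH}. What remains of these results when both the group and the space have odd coordinates?

Let $G$ be an affine algebraic supergroup over $\CC$. It is \textit{quasireductive} \cite{Serganova} if its even part $G_\0$ is reductive. Actions with a dense orbit have been studied by Sherman \cite{Sherman} in the spherical case and by Jankowski \cite{J1,J2} in the toric case. The representations of a quasireductive supergroup are rarely semisimple, and the effect is already visible on toric supervarieties. For instance, \cite[\S4.5]{J2} gives a faithful action of a supertorus on $\AA^{1|4}$ which is not faithful on the tangent space at the fixed point, and so cannot be linearized. This paper treats local structure and completions without assuming a dense orbit or any condition on singularities.

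The natural setting for the local question is that of algebraic superstacks \cite{CV,BH}. Peng \cite{Peng} has proved a Keel--Mori theorem in the Deligne--Mumford case, where stabilizers have no odd part. Invariant theory for affine superschemes is studied in \cite{QRT}, and Ke{\ss}ler, Sheshmani and Yau \cite{KSY} construct slices for certain proper actions on Riemannian supermanifolds. We know of no earlier local structure theorem for superstacks with odd stabilizers, and of no earlier completion theorem for general supergroup actions.

In sections 2 and 3 we compare a superstack $\X$ with the ordinary stack $\X_b$ obtained by discarding its odd directions. When there are odd stabilizers, $\X$ is not a nilpotent thickening of $\X_b$. We show that it nevertheless has, locally, a finite smooth cover which is one. In section 4 we combine these \textit{odd covers} with the theorem of \cite{AHR} for $\X_b$ to prove our main result.

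\begin{theorem}\label{thm:local}
Let $\X$ be a quasi-separated algebraic superstack, locally of finite type over $\CC$, with affine stabilizers. Let $x\in\X(\CC)$ have quasireductive stabilizer $H$. Then there are an affine $GL(m|n)$-superscheme $X$ and an \'etale morphism
$$([X/GL(m|n)],w)\to(\X,x)$$
inducing an isomorphism of stabilizers at $w$. Moreover, $[X/GL(m|n)]$ has a finite smooth cover $[S/H_\0]$ with $S$ affine and with fibers $\AA^{0|q}$, where $q=\dim\h_\1$.
\end{theorem}

The proof in \cite{AHR} does not carry over, since it uses linear reductivity of the stabilizer and equivariant Artin approximation, and both fail here (Example \ref{ex:Artin}). Its conclusion, a presentation by the stabilizer itself, also fails (Example \ref{ex:family}). The next two theorems determine exactly when the classical statements survive. A \textit{slice} at $x$ is an \'etale neighborhood $[S/H]$ with $S$ affine, and a \textit{Luna slice} for an action of $G$ is an equivariant \'etale neighborhood $G\times^HS$ (Definition \ref{def:slice}).

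\begin{theorem}\label{thm:Luna}
Let $H$ be a quasireductive subgroup of a supergroup $G$. Every affine $G$-superscheme has a Luna slice at every point with stabilizer $H$ if and only if $\g/\h$ is a projective $H$-module.
\end{theorem}

\begin{theorem}\label{thm:list}
Let $H$ be quasireductive. Every superstack as in Theorem \ref{thm:local} has a slice at every point with stabilizer $H$ if and only if $H$ is linearly reductive or $\h$ is one of
$$\lie p(1),\quad \lie q(1),\quad \lie{gl}(1|1),\quad \lie{sl}(2|1),\quad \lie{osp}(3|2).$$
\end{theorem}

In particular, a supertorus with nonzero odd part has this property only when its Lie superalgebra is $\lie q(1)$.

Finally, in section 5, we use an odd cover together with the Hilbert superscheme to construct completions. Here $X_\0$ denotes the underlying reduced scheme of $X$.

\begin{theorem}\label{thm:completion}
Let a supergroup $G$ act on a separated superscheme $X$ of finite type. Then $X$ has a $G$-equivariant completion if and only if $X_\0$ has a $G_\0$-equivariant completion. In particular, if $G$ is connected, every $G$-supervariety with normal underlying variety is a dense open subvariety of a complete $G$-supervariety.
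\end{theorem}

\section{Supergroups and Superstacks}

\subsection{Basics and conventions}
We work over $\CC$. Except in the proof of Lemma \ref{lem:evenCompletion}, the superschemes and algebraic superstacks under study are quasi-separated and locally of finite type. Morphisms of modules are even. We refer to \cite{BH,BHP} for foundations, and we freely use flat descent, the infinitesimal criteria for smoothness, and the invariance of the \'etale site under nilpotent thickenings. The word \textit{supervariety} has the meaning of \cite{J2}. The stabilizer of $x\in\X(\CC)$ is written $G_x$, with Lie superalgebra $\g_x$.

A \textit{supergroup} is an affine group superscheme of finite type, not necessarily connected. It is smooth, and there is an isomorphism $G\cong\AA^{0|q}\times G_\0$ compatible with right translation by $G_\0$, where $q=\dim\g_\1$ \cite{Masuoka}. Thus $G/G_\0\cong\AA^{0|q}$. We call $G$ \textit{linearly reductive} if all its representations are semisimple. A finite-dimensional super vector space is identified with the corresponding affine superspace.

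\subsection{Projective modules}
Let $H$ be quasireductive. A finite-dimensional $H$-module is projective if and only if it is injective \cite{Serganova}. Projectivity is preserved by duals and by tensoring with any finite-dimensional module, and it may be tested on the identity component of $H$.

\begin{lemma}\label{lem:projective}
Let $H$ be quasireductive, acting on a finite superscheme $Z$ with one point. Suppose the differential of the orbit map is injective on $\h_\1$. Then the sections of any equivariant coherent sheaf on $Z$ form a projective $H$-module.

In particular, if $H\subseteq G$, every finite-dimensional $G$-module $V$ embeds in a finite-dimensional $G$-module which is projective over $H$.
\end{lemma}

\begin{proof}
The map $H/H_\0\to Z$ is injective on tangent spaces, so it is a closed immersion. Its ideal is nilpotent and $H$-stable. The sheaf therefore has a finite filtration whose quotients are equivariant sheaves on $H/H_\0$. The sections of such a quotient are coinduced from the reductive group $H_\0$, so they form an injective $H$-module. For the last statement, use $V\subseteq V\otimes\CC[G/G_\0]$.
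\end{proof}

\subsection{The bosonic truncation}

\begin{definition}
For a superscheme or algebraic superspace $U$, let $U_b$ be the closed subspace defined by the ideal generated by the odd functions. The \textit{bosonic truncation} $\X_b$ of an algebraic superstack is its restriction to ordinary schemes. If $\X=[U/R]$ is a smooth presentation, then $\X_b=[U_b/R_b]$. We regard $\X_b$ as a superstack through this groupoid, and write $i:\X_b\to\X$ for the natural morphism.
\end{definition}

Truncation commutes with fiber products and preserves the underlying topological space. The scheme $U_b$ need not be reduced, even for a supervariety \cite[\S3.1]{J2}. The morphism $i$ need not be an immersion: for $\X=BG$ it is $BG_\0\to BG$, with fiber $G/G_\0$.

The next lemma is standard for ordinary stacks.

\begin{lemma}\label{lem:thickening}
Let $\Z$ be an algebraic superstack and $\I\subseteq\O_\Z$ a nilpotent ideal defining an affine superscheme. Then $\Z$ is an affine superscheme.
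\end{lemma}

\begin{proof}
Filtering by powers of $\I$ shows that quasi-coherent sheaves on $\Z$ have no higher cohomology. By Nakayama's lemma they are generated by global sections. Hence $\Gamma$ is an equivalence onto modules over $A=\Gamma(\O_\Z)$, with inverse the pullback along $f:\Z\to\Spec A$. It follows that $f$ is flat, and that it is an isomorphism modulo the finitely generated nilpotent ideal $I=\Gamma(\I)$. In particular $A$ is finitely generated.

Let $V\to\Z$ be an affine atlas. Then $V\to\Spec A$ is flat, and is smooth and surjective modulo $I$, so it is smooth and surjective. The map $V\times_\Z V\to V\times_AV$ of $A$-flat superspaces is an isomorphism modulo $I$, so it is an isomorphism. Thus $\Z$ and $\Spec A$ have the same presentation.
\end{proof}

\begin{proposition}\label{prop:truncation}
Let $\X$ be an algebraic superstack.
\begin{enumerate}
\item The morphism $i$ is finite.
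\item For $x\in\X(\CC)$, the fiber $Z_x$ of $i$ has one point, and the orbit map $G_x\to Z_x$ identifies $(\g_x)_\1$ with its tangent space. Hence $\Omega:=\Omega_{\X_b/\X}$ is a purely odd coherent sheaf, with fiber $(\g_x)_\1^*$ at $x$.
\item If $\X_b$ is an affine scheme and $(\g_x)_\1=0$ for all $x$, then $\X$ is an affine superscheme.
\item If $\X_b$ has affine diagonal, then so does $\X$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item Let $U\to\X$ be a morphism with $U$ affine, and put $Z=U\times_\X\X_b$, so that $Z_b=U_b$. Choose an atlas $V\to\X_b$ by an ordinary scheme. The algebraic superspace $Z'=U\times_\X V$ is a smooth cover of $Z$. The two projections $Z'\times_ZZ'\to Z'$ are base changes of morphisms of ordinary algebraic spaces, so each pulls back the ideal of $Z'_b$ to the ideal of $(Z'\times_ZZ')_b$. This ideal therefore descends to a nilpotent ideal on $Z$ defining $Z_b$. By Lemma \ref{lem:thickening}, $Z$ is affine. Since $Z_b=U_b$, its ring is generated over $\CC[U]$ by finitely many odd elements.

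\item The fiber has one point and no even tangent vectors, because $(Z_x)_b=\Spec\CC$. Let $\eta$ be an odd variable. Any map from $\Spec\CC[\eta]$ to an ordinary algebraic space factors through $\Spec\CC$, so $\X_b(\CC[\eta])=\X(\CC)$. Hence
$$Z_x(\CC[\eta])=G_x(\CC[\eta])/G_x(\CC)=(\g_x)_\1.$$

\item By (a), (b) and Nakayama's lemma, $i$ is a surjective closed immersion. Now use Lemma \ref{lem:thickening}.

\item Apply (c) to $U\times_\X U'$ for affine $U$ and $U'$. \qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:etale}
Every \'etale morphism $\W_0\to\X_b$ of ordinary stacks is the truncation of an \'etale morphism $\W\to\X$. If the former induces an isomorphism of stabilizers at a point, so does the latter.
\end{lemma}

\begin{proof}
Put $\W(T)=\X(T)\times_{\X_b(T_b)}\W_0(T_b)$. This formula gives $\W_b=\W_0$ and the claim about stabilizers. For an affine $U\to\X$, the stack $\W_0\times_{\X_b}U_b$ is presented by a groupoid of algebraic spaces \'etale over $U_b$. The groupoid lifts uniquely to one \'etale over $U$, and the lift presents $\W\times_\X U$. Hence $\W$ is algebraic and \'etale over $\X$.
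\end{proof}

\section{Odd covers}

\begin{definition}
An \textit{odd cover of rank $r$} is an affine morphism $p:\Y\to\X$ whose pullback to some atlas $U$ of $\X$ is the projection $\AA^{0|r}\times U\to U$.
\end{definition}

An odd cover is both finite and smooth. In sections 3.1 and 3.2 we assume that
$$\X_b\cong[\Spec A/L]$$
for a reductive group $L$. Then $\Gamma(\X_b,-)$ is exact on quasi-coherent sheaves, and $\X$ has affine diagonal. We fix a vector bundle $F$ of rank $0|r$ on $\X_b$ and a surjection $F\to\Omega$. These exist because $\Omega$ is purely odd and its pullback to $\Spec A$ is generated by a finite-dimensional $L$-module of sections.

\subsection{Local models}
Let $U=\Spec R$ be smooth over $\X$, and write $U\times_\X\X_b=\Spec B$. We again write $F$ for the corresponding $B$-module, which surjects onto $\Omega_{B/R}$.

\begin{definition}
A \textit{local model} over $U$ consists of an $R$-algebra $P$ which is free on $r$ odd generators $\eta_1,\dots,\eta_r$, a surjection $\pi:P\to B$ of $R$-algebras, and an isomorphism $\Omega_{P/R}\otimes_PB\cong F$ commuting with the maps to $\Omega_{B/R}$.
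\end{definition}

Write $d:P\to F$ for the resulting derivation and $I=\ker\pi$. The ideal $I$ is nilpotent, since $\Spec P$ and $\Spec B$ both have truncation $U_b$. Note that $d(I^2)=0$. Put
$$P_n=P/I^{n+1}\quad(n\ge0),\qquad M_n=\ker(d:I^n/I^{n+1}\to F)\quad(n\geq1).$$
For two local models, an $R$-algebra isomorphism $P\to P'$, or $P_n\to P'_n$ with $n\geq1$, is \textit{admissible} if it commutes with $\pi$ and $d$. For $n=0$, the only admissible isomorphism is the identity of $B$.

\begin{lemma}\label{lem:models}
Using the above notation, we have:
\begin{enumerate}
\item Local models exist Zariski locally on $U$.
\item For $n\geq0$, every admissible isomorphism $P_n\to P_n'$ lifts to an admissible isomorphism $P\to P'$.
\item For $n\geq1$, the admissible automorphisms of $P_n$ inducing the identity on $P_{n-1}$ form the additive group $\Hom_B(F,M_n)$, where $\delta$ acts by $1+\delta d$.
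\item The map $M_n\to M_n'$ induced by an admissible isomorphism $P\to P'$ depends only on the induced map $P_{n-1}\to P'_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Let $z\in U$ be a closed point and $e_1,\dots,e_r$ a basis of $F$ near $z$. Choose odd $b_k\in B$ such that $db_k$ and $e_k$ have the same image in $\Omega_{B/R}\otimes\CC(z)$. The $b_k$ generate the local algebra $B/\m_zB$, so $\pi(\eta_k)=b_k$ defines a surjection near $z$. We may lift $db_k\in\Omega_{B/R}$ to an element of $F$ with the same value at $z$ as $e_k$. Sending $d\eta_k$ to this lift gives the required isomorphism near $z$.

\item We first find odd elements $\phi(\eta_k)\in P'$ with $\pi'\phi(\eta_k)=\pi(\eta_k)$ and $d\phi(\eta_k)=d\eta_k$. For $n\geq1$, take any lifts of the images of the $\eta_k$ in $P'_n$. For $n=0$, take lifts of $\pi(\eta_k)$ and correct them by elements of $I'$, which is possible since $\ker(F\to\Omega_{B/R})=dI'$. The resulting homomorphism $\phi$ commutes with $\pi$ and $d$. Its Jacobian is invertible, since the $d\phi(\eta_k)$ form a basis of $F$. Thus $\phi$ is surjective by Nakayama's lemma, and it is bijective since $P$ and $P'$ are free $R$-modules of equal rank.

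\item An automorphism of $P_n$ inducing the identity on $P_{n-1}$ differs from the identity by a derivation into $I^n/I^{n+1}$. It therefore equals $1+\delta d$ for a unique $\delta\in\Hom_B(F,I^n/I^{n+1})$. It is admissible if and only if $d\delta=0$, that is, $\delta$ takes values in $M_n$. For two such maps we have $(1+\delta d)(1+\delta'd)=1+(\delta+\delta')d$.

\item By (c), two isomorphisms agreeing on $P_{n-1}$ differ on $P_n$ by some $1+\delta d$, and this is the identity on $M_n$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Existence of odd covers}

\begin{proposition}\label{prop:cover}
The morphism $i$ factors as $\X_b\xrightarrow{j}\Y\xrightarrow{p}\X$, where $j$ is a closed immersion with nilpotent ideal and $p$ is an odd cover of rank $r$. The $L$-torsor $\Spec A\to\X_b$ extends to an $L$-torsor $S\to\Y$ with $S$ affine.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:models}(a), there is an affine atlas $U\to\X$ with a local model $P$. Let $U_k$ be the fiber product of $k+1$ copies of $U$ over $\X$. These superschemes are affine. The projections between them are flat, so the formation of $P_n$ and $M_n$ commutes with pullback along them.

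We construct, by induction on $n$, admissible isomorphisms $\phi_n:\pr_0^*P_n\to\pr_1^*P_n$ over $U_1$ which satisfy the cocycle condition over $U_2$. For $n=0$ there is nothing to do. Suppose $\phi_{n-1}$ is given, and lift it to an admissible $\phi_n$ by Lemma \ref{lem:models}(b). By part (d), $\phi_n$ induces a descent datum on $M_n$ which is independent of the lift. We thus obtain a coherent sheaf $\mathcal M_n$ on $\X_b$. By part (c), the automorphism
$$c=(\pr_{02}^*\phi_n)^{-1}\circ\pr_{12}^*\phi_n\circ\pr_{01}^*\phi_n$$
is an even \v Cech $2$-cochain of $\mathcal Hom(F,\mathcal M_n)$ for the cover $U\times_\X\X_b\to\X_b$. Conjugation by $\phi_n$ acts on the group in (c) through the descent datum of this sheaf. Associativity of composition over $U_3$ therefore says that $c$ is a cocycle, and changing $\phi_n$ by a $1$-cochain changes $c$ by its coboundary.

The cover is affine and faithfully flat, so its \v Cech complex of sheaves is a resolution by quasi-coherent sheaves on $\X_b$. Since $\Gamma(\X_b,-)$ is exact, $c$ is a coboundary. We may thus choose $\phi_n$ to satisfy the cocycle condition. For large $n$ we have $P_n=P$, so $P$ and $\pi$ descend to give $p$ and $j$.

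Let $\I$ be the ideal of $j$. The obstruction to extending an $L$-torsor from $V(\I^n)$ to $V(\I^{n+1})$ lies in $H^2(\X_b,\lie l\otimes\I^n/\I^{n+1})$, where $\lie l$ is the adjoint bundle. This group is zero, so the torsor extends to $\Y$. Its total space $S$ is affine by Lemma \ref{lem:thickening}.
\end{proof}

\subsection{Quotient presentations}
We now push forward a vector bundle along the odd cover. For finite flat covers of ordinary stacks, this method is due to Edidin, Hassett, Kresch and Vistoli \cite{EHKV}.

\begin{proposition}\label{prop:quotient}
For an algebraic superstack $\X$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\X_b\cong[\Spec A/L]$ for a reductive group $L$;
\item $\X\cong[X/GL(m|n)]$ for an affine superscheme $X$.
\end{enumerate}
In this case the presentation in (ii) can be chosen so that $\CC^{m|n}$ is projective over every quasireductive stabilizer of a point of $X$.
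\end{proposition}

\begin{proof}
If (ii) holds, then $\X_b=[X_b/GL(m)\times GL(n)]$. Now assume (i), and let $\Y=[S/L]$ be as in Proposition \ref{prop:cover}. Let $\V$ be the vector bundle on $\Y$ associated with a nonzero faithful $L$-module. Then $\E=p_*\V$ is a vector bundle on $\X$, say of rank $m|n$. Let $X\to\X$ be its frame bundle, a $GL(m|n)$-torsor. We show that the superstack $X$ is an affine superscheme by checking the hypotheses of Proposition \ref{prop:truncation}(c).

The truncation $X_b$ is the $GL(m)\times GL(n)$-frame bundle of $i^*\E$. Thus $X_b=[Y/L]$, where $Y=X_b\times_{\X_b}\Spec A$ is an affine scheme. The natural map $i^*\E=j^*p^*p_*\V\to j^*\V$ is surjective, and stabilizers act faithfully on $j^*\V$. Hence $L$ acts on $Y$ with trivial stabilizers. For such an action of a reductive group on an affine scheme, $Y\to\Spec\CC[Y]^L$ is an $L$-torsor \cite{Luna}. So $X_b$ is affine.

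The stabilizer of a point of the superstack $X$ over $y\in\X(\CC)$ is the kernel of $G_y\to GL(\E_y)$. Here $\E_y$ is the space of sections of $\V$ on the fiber $\Y_y\cong\AA^{0|r}$, and $Z_y$ is a $G_y$-stable closed subscheme of this fiber. Let $0\neq\theta\in(\g_y)_\1$. By Proposition \ref{prop:truncation}(b), there is an odd function $\eta$ on $\Y_y$ such that $\theta(\eta)$ is a unit. If $\theta$ killed $\E_y$, then $0=\theta(\eta e)=\theta(\eta)e$ for all $e\in\E_y$, contradicting $\E_y\neq0$. Thus the stabilizers of $X$ have no odd part, and (ii) follows.

Finally, if $G_y$ is quasireductive, then $\E_y$ is projective by Lemma \ref{lem:projective} applied to $\Y_y$.
\end{proof}

\section{Slices}

\subsection{Local structure of superstacks}
We use the following case of \cite[Theorem 1.1]{AHR}. Let $\X_0$ be a quasi-separated algebraic stack, locally of finite type over $\CC$, with affine stabilizers, and let $x\in\X_0(\CC)$ have reductive stabilizer $L$. Then there are an affine $L$-scheme $\Spec A$ with a fixed point $w$ and an \'etale morphism $([\Spec A/L],w)\to(\X_0,x)$ inducing the identity of $L$.

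\begin{restated}{thm:local}
Let $\X$ have affine stabilizers, and let $x\in\X(\CC)$ have quasireductive stabilizer $H$. There is an \'etale morphism $([X/GL(m|n)],w)\to(\X,x)$, with $X$ affine, inducing an isomorphism of stabilizers at $w$. Its source has an odd cover $[S/H_\0]$ of rank $\dim\h_\1$, with $S$ affine.
\end{restated}

\begin{proof}
Apply the quoted theorem to $\X_b$, with $L=H_\0$. By Lemma \ref{lem:etale}, we obtain an \'etale morphism $(\W,w)\to(\X,x)$ which is an isomorphism on stabilizers at $w$ and has $\W_b=[\Spec A/H_\0]$.

The fiber of $\Omega_{\W_b/\W}$ at $w$ is the $H_\0$-module $\h_\1^*$. Let $F$ be the associated vector bundle on $\W_b$. By reductivity, the identity of $\h_\1^*$ extends to a map $F\to\Omega_{\W_b/\W}$. The support of its cokernel is closed, invariant and disjoint from $w$, so some invariant function vanishes on it but not at $w$. Replacing $\W$ by the corresponding open substack, we may assume the map is surjective. Propositions \ref{prop:cover} and \ref{prop:quotient} now give both claims.
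\end{proof}

\begin{corollary}
The point $x$ has an \'etale neighborhood which is a closed substack of a smooth superstack, and on which every coherent sheaf is a quotient of a vector bundle.
\end{corollary}

\begin{proof}
The algebra $\CC[X]$, and any equivariant coherent module over it, is generated by a finite-dimensional $GL(m|n)$-submodule.
\end{proof}

The next two examples show how the situation differs from the classical one.

\begin{example}\label{ex:family}
Let $\mathcal T\to\AA^1$ be the family of supertori of dimension $1|1$ whose fiber over $s$ has bracket $[\theta,\theta]=s\,t\partial_t$, where $t$ is the coordinate on $\CC^\times$. Let $\X=B\mathcal T$. The stabilizer $H$ over $0$ is abelian, while all the others have Lie superalgebra $\lie q(1)$. \'Etale morphisms preserve the Lie superalgebras of stabilizers, so the point over $0$ has no \'etale neighborhood of the form $[S/H]$.
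\end{example}

\begin{example}\label{ex:Artin}
Let the additive supergroup $\AA^{0|1}$ act on $\Spec\CC[u,v,\xi]$ by $\theta=\xi\partial_u$ or by $\theta'=\xi(\partial_u+v\partial_v)$. The substitution $v\mapsto ve^{-u}$ identifies the two actions on the formal neighborhood of the origin. However, the two quotient superstacks have no common \'etale neighborhood. Indeed, $v$ is $\theta$-invariant. On the other hand, an even $\theta'$-invariant function on an \'etale chart is an algebraic first integral of $\partial_u+v\partial_v$. It is locally constant, since the curves $v=ce^u$ with $c\neq0$ are Zariski dense.
\end{example}

\subsection{Slices for affine actions}

\begin{definition}\label{def:slice}
Let $x\in\X(\CC)$ have stabilizer $H$. A \textit{slice} at $x$ is an affine $H$-superscheme $S$ with a fixed point $s$ and an \'etale morphism $([S/H],s)\to(\X,x)$ inducing the identity of $H$. It is a \textit{Luna slice} if $\X=[X/G]$ and the morphism comes from an $H$-equivariant map $(S,s)\to(X,x)$. The \'etale condition then says that $G\times^HS\to X$ is \'etale.
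\end{definition}

\begin{lemma}\label{lem:test}
Let $H\subseteq G$ be quasireductive. There are a finite-dimensional $G$-module $V$ and a point $x\in V$, with closed orbit and stabilizer $H$, such that $\g/\h$ is projective over $H$ whenever one of the following holds:
\begin{enumerate}
\item $V$ has a Luna slice at $x$;
\item $[V/G]$ has a slice at $x$, and $\g$ is projective over $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H_\0$ is reductive, $G_\0/H_\0$ is affine. Hence so is $G/H$, by Proposition \ref{prop:truncation}(c). Embed it as the closed orbit of a point $x$ in a finite-dimensional $G$-module $V$. By Lemma \ref{lem:projective}, we may enlarge $V$ so that it is projective over $H$.

Given a slice, put $Z=S\times_{[V/G]}V$. This is a $G$-torsor over $S$ with a commuting action of $H$, and $[Z/H]\to V$ is \'etale. The distinguished point $z$ over $(s,x)$ is fixed by the diagonal copy of $H$ in $G\times H$. We obtain exact sequences of $H$-modules
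$$0\to\g\to T_zZ\to T_sS\to0,\qquad 0\to\h\to T_zZ\to V\to0,$$
in which the image of $\h$ is the subspace $\h\subseteq\g$. The first sequence splits: in case (a) because $Z=G\times S$, and in case (b) because $\g$ is injective. Thus $V\cong\g/\h\oplus T_sS$, and $\g/\h$ is projective.
\end{proof}

\begin{restated}{thm:Luna}
Let $H\subseteq G$ be quasireductive. Every affine $G$-superscheme has a Luna slice at every point with stabilizer $H$ if and only if $\g/\h$ is a projective $H$-module.
\end{restated}

\begin{proof}
Necessity is Lemma \ref{lem:test}(a). For sufficiency we adapt Luna's argument. Let $x\in X$ have stabilizer $H$. The orbit map gives a surjection $\m_x\to(\g/\h)^*$ of $H$-modules, which splits by projectivity. A splitting defines an $H$-equivariant morphism $\varphi:X\to\g/\h$ with $\varphi(x)=0$, whose differential is the identity on $\g/\h\subseteq T_xX$. Put $S=\varphi^{-1}(0)$, and consider
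$$\Phi:G\times X\to(\g/\h)\times X,\qquad (g,y)\mapsto(\varphi(g^{-1}y),y).$$
This is a morphism of smooth $X$-superschemes whose relative differential at $(1,x)$ is surjective with kernel $\h$. So $\Phi$ is smooth there. Its restriction over $0\times X$ is identified with the action map $G\times S\to X$, which is therefore smooth at $(1,x)$ of relative dimension $\dim H$. Hence $G\times^HS\to X$ is \'etale at $[1,x]$.

The \'etale locus is $G\times^HS'$ for an $H$-stable open $S'\subseteq S$. Since $H_\0$ is reductive, $S'$ contains an $H_\0$-stable affine neighborhood of the fixed point $x$. An $H_\0$-stable open subscheme is $H$-stable, so this neighborhood is a Luna slice.
\end{proof}

\subsection{Stabilizers that always admit slices}

\begin{proposition}\label{prop:adjoint}
The adjoint module of a quasireductive supergroup $H$ is projective if and only if $H$ is linearly reductive or $\h$ is isomorphic to $\lie p(1)$, $\lie q(1)$, $\lie{gl}(1|1)$, $\lie{sl}(2|1)$ or $\lie{osp}(3|2)$.
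\end{proposition}

Here $\lie p(1)$ has an even generator $h$ and an odd generator $\theta$, with $[h,\theta]=\theta$ and $[\theta,\theta]=0$. The proof is purely Lie-theoretic and is given in Appendix \ref{app}.

\begin{restated}{thm:list}
Let $H$ be quasireductive. Every superstack with affine stabilizers has a slice at every point with stabilizer $H$ if and only if $H$ is one of the supergroups in Proposition \ref{prop:adjoint}.
\end{restated}

\begin{proof}
Suppose $\h$ is projective. By the proof of Theorem \ref{thm:local} and the last statement of Proposition \ref{prop:quotient}, we may assume that $\X=[X/G]$, where $X$ is affine and $G=GL(P)$ for a projective $H$-module $P$. Then $\g=P\otimes P^*$ is projective. Since $\h$ is injective, $\g/\h$ is a summand of $\g$. Theorem \ref{thm:Luna} now provides a slice.

Conversely, suppose slices always exist. By Lemma \ref{lem:projective}, $H$ has a faithful projective module $P$. Put $G=GL(P)$, so that $\g$ is projective over $H$. By Lemma \ref{lem:test}(b), $\g/\h$ is projective. Hence $\h$ is a summand of $\g$ and is projective.
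\end{proof}

\section{Equivariant completions}

\begin{definition}
An \textit{equivariant completion} of a $G$-superscheme $X$ is an equivariant open immersion, with dense image, of $X$ into a proper $G$-superscheme.
\end{definition}

Sumihiro's theorem \cite[Theorem 3]{Sumihiro} provides an equivariant completion for every normal variety with an action of a connected affine algebraic group.

\subsection{Actions of ordinary groups}
The first step is a standard kind of Noetherian approximation.

\begin{lemma}\label{lem:evenCompletion}
Let an ordinary affine algebraic group $L$ act on a separated superscheme $X$ of finite type. If $X_\0$ has an equivariant completion, then so does $X$.
\end{lemma}

\begin{proof}
After blowing up the reduced boundary, we may assume that the inclusion $j$ of $X_\0$ in its completion is affine. We extend the completion, without changing its topological space, along the powers of the nilradical of $X$. These ideals are $L$-stable. So suppose that $X'\subseteq X$ is defined by an $L$-stable ideal $\N$ of square zero, and that $j:X'\to Z'$ is an equivariant completion with $j$ affine. The sheaf of superalgebras
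$$\mathcal A=j_*\O_X\times_{j_*\O_{X'}}\O_{Z'}$$
is a square-zero extension of $\O_{Z'}$ by the quasi-coherent sheaf $j_*\N$. It defines a superscheme, in general not of finite type. The construction is functorial and commutes with taking the product with $L$, so $L$ acts on this superscheme.

The sheaf $j_*\N$ is a filtered union of $L$-stable coherent submodules $\N_\lambda$ which restrict to $\N$ on $X$. This follows from \cite[15.4]{LMB}, applied over the even part of $\O_{Z'}$. The superschemes $Z_\lambda=(|Z'|,\mathcal A/\N_\lambda)$ have inverse limit $Z'$, with affine transition maps. Since $Z'$ is of finite type, its identity extends to a morphism $\rho:Z_\lambda\to Z'$ for large $\lambda$; see \cite[IV, 8.14.2]{EGA}, whose proof applies to superschemes. The two maps $L\times Z_\lambda\to Z'$ which express equivariance of $\rho$ agree in the limit. They therefore agree after increasing $\lambda$.

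The preimage in $\mathcal A$ of $\rho^\#(\O_{Z'})\subseteq\mathcal A/\N_\lambda$ is now an $L$-stable extension of $\O_{Z'}$ by the coherent sheaf $\N_\lambda$. It restricts to $\O_X$ on $X$, so it defines the required completion.
\end{proof}

\subsection{Actions of supergroups}
The odd vector fields of $G$ may have poles on the boundary of a $G_\0$-equivariant completion. Instead of trying to remove them, we complete the odd cover $G\times^{G_\0}X$ of $X$ and take limits of its fibers. This follows Grothendieck's method of realizing a quotient inside a Hilbert scheme.

\begin{restated}{thm:completion}
A separated $G$-superscheme $X$ of finite type has a $G$-equivariant completion if and only if $X_\0$ has a $G_\0$-equivariant completion. This holds if $G$ is connected and $X_\0$ is normal. If $X$ is a supervariety, the completion can be taken to be a supervariety.
\end{restated}

\begin{proof}
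Necessity follows by passing to reduced schemes, and the second sentence is Sumihiro's theorem. For sufficiency, let $Z$ be a $G_\0$-equivariant completion of $X$, as in Lemma \ref{lem:evenCompletion}. Put
$$Q=G/G_\0,\qquad Y=G\times^{G_\0}X,\qquad \ol Y=G\times^{G_\0}Z.$$
As a superscheme $\ol Y\cong\AA^{0|q}\times Z$, so $\ol Y$ is a $G$-equivariant completion of $Y$. The map $[g,x]\mapsto(gG_\0,gx)$ identifies $Y$ with $Q\times X$, on which $G$ acts diagonally.

\textbf{Step 1: a Hilbert superscheme.} Consider the functor of closed subschemes $D\subseteq\ol Y\times T$ which are finite and locally free over $T$, of the same rank as $\CC[Q]$. For an affine open $W\subseteq\ol Y$, the condition $D\subseteq W\times T$ defines an open subfunctor $\HH_W$. Since $W$ is open in a closed subscheme of a projective superspace, $\HH_W$ is a superscheme of finite type \cite[Theorem 4.3]{BHP}. Hence the union $\HH$ of all the $\HH_W$ is a superscheme. It is separated, because the equality of two such subschemes is a closed condition on $T$. The supergroup $G$ acts on the whole functor. It preserves the open subfunctor $\HH$, since $G(\CC)$ permutes the affine opens $W$.

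\textbf{Step 2: the immersion.} Define an equivariant morphism $c:X\to\HH$ by $c(x)=Q\times\{x\}$. The subschemes contained in $Y$ and projecting isomorphically to $Q$ form an open subscheme of $\HH$, which parameterizes morphisms $Q\to X$. The map $c$ lands in this open subscheme and is a section of evaluation at the base point of $Q$. It is therefore an immersion. Let $\ol X$ be its schematic closure in $\HH$. Then $X$ is open and schematically dense in $\ol X$. Since $G\times\ol X$ is the schematic closure of $G\times X$, the subscheme $\ol X$ is $G$-stable.

\textbf{Step 3: properness.} Fix a finite affine cover $W_1,\dots,W_N$ of $\ol Y$. Let $R$ be a discrete valuation ring over $\CC$ with fraction field $K$, and let $x\in X(K)$. The subscheme $c(x)$ is supported at the $K$-point $[1,x]$. This point extends to an $R$-point of $\ol Y$, which lies in some $W_k$. Let $C$ be the image of $R\otimes\CC[W_k]$ in the coordinate ring of $c(x)$. Then $C$ is a finitely generated, torsion-free $R$-algebra whose quotient by its nilradical is $R$. So $C$ is finite and free over $R$, with generic fiber $c(x)$. Thus $c(x)$ extends to an $R$-point of $\HH_{W_k}$, which necessarily lies in $\ol X$.

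Every point of $\ol X$ is a specialization of a point of $X$ along some discrete valuation ring. As $\HH$ is separated, it follows that $\ol X\subseteq\bigcup_k\HH_{W_k}$, so $\ol X$ is of finite type. Properness depends only on the reduced scheme, and the valuative criterion need only be tested with generic points in the dense open subset $X$ \cite[II, 7.3.10]{EGA}. Hence $\ol X$ is proper.

Finally, suppose $X$ is a supervariety. The superscheme $\ol X$ has the same local rings at generic points as $X$. By schematic density, the ring of any affine open subset of $\ol X$ embeds in the product of its localizations at minimal primes. So $\ol X$ is reduced and generically fermionically regular in the sense of \cite[\S2.2]{J2}, and is therefore a supervariety.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:adjoint}}\label{app}

We first check that the listed adjoint modules are projective. This is clear if $H$ is linearly reductive. For $\lie p(1)$, $\lie q(1)$ and $\lie{gl}(1|1)$, the adjoint module is $U(\h)\otimes_{U(\h_\0)}\CC$ up to parity. It is generated by $h$, by a nonzero odd element, and by $E_{11}$, respectively.

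For $\lie{sl}(2|1)$ and $\lie{osp}(3|2)$, the adjoint module is simple. With the distinguished Borel subalgebra, its highest weight $\lambda$ satisfies $\lambda+\rho=\varepsilon_1-\varepsilon_2$ and $\lambda+\rho=\frac32\delta+\frac12\varepsilon$, respectively. These are orthogonal to none of the isotropic roots, which are $\pm(\varepsilon_k-\delta)$ in the first case and $\pm\delta\pm\varepsilon$ in the second. Both modules are thus typical, and hence projective \cite{KacRep}.

Now assume that $\h$ is projective. We may take $H$ connected. Let $\ft_\0$ be the Lie algebra of a maximal torus of $H_\0$, and let $\ft=\ft_\0\oplus\ft_\1$ be its centralizer. Weights are taken with respect to $\ft_\0$. We need the familiar vanishing of the Duflo--Serganova functor on projective modules \cite{GHSS}, in the following form.

\begin{lemma}\label{lem:DS}
Let $0\neq x\in\h_\1$ satisfy $[x,x]\in\ft_\0$. Then the centralizer of $x$ in $\h$ is contained in $[x,\h]$, and $\dim\h_\0=\dim\h_\1$.
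\end{lemma}

\begin{proof}
The injective module $\h$ is a summand of $\h\otimes\Lambda$, where $\Lambda=\CC[H/H_\0]$. There is an odd $\eta\in\Lambda$ such that $x\eta$ is a unit. The operator $x^2$ is semisimple and vanishes at the base point, so we may take $x^2\eta=0$. Dividing by $x\eta$, we may assume $x\eta=1$. Then $xv=0$ implies $v=x(\eta v)$ for $v\in\h\otimes\Lambda$, which gives the first claim. Thus $x$ is an exact odd differential on the kernel of $x^2$ in $\h$. It is an odd automorphism of the other eigenspaces, so the second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adjoint}]
\textbf{Case 1, $\ft_\1\neq0$:} Let $0\neq x\in\ft_\1$. Taking weight zero parts in Lemma \ref{lem:DS}, we see that the centralizer of $x$ in $\ft$ lies in $[x,\ft_\1]\subseteq\ft_\0$. It also contains $\ft_\0$, so $\ad x:\ft_\1\to\ft_\0$ is bijective. The determinant of this map is a nonconstant homogeneous polynomial in $x$ with no nontrivial zero. Hence $\dim\ft_\1=\dim\ft_\0=1$ and $[x,x]\neq0$.

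If $\h_\0=\ft_\0$, then $\dim\h_\1=1$ and $\h\cong\lie q(1)$. Otherwise $\h_\0=\lie{sl}(2)$, and $\h_\1$ is either the adjoint module or $\CC^2\oplus\CC$. In the first situation there is no nonzero equivariant map $S^2\h_\1\to\h_\0$. In the second, $x$ is invariant and so $[x,x]$ is central. Both contradict $[x,x]\neq0$.

\textbf{Minimal ideals:} Assume from now on that $\ft_\1=0$. Let $\z\subseteq\ft_\0$ be the even part of the center of $\h$. If $\h=\z$, then $H$ is linearly reductive. Otherwise choose an ideal $\fa\supseteq\z$ such that $\ol\fa=\fa/\z$ is a minimal ideal of $\h/\z$. Any nilpotent ideal of $\ol\fa_\0$ is central in the reductive algebra $\h_\0/\z$, and so acts semisimply on $\h$.

If $\ol\fa$ is abelian, then $\ol\fa_\0$ also acts nilpotently, so $\ol\fa_\0=0$. If not, $\ol\fa$ has no proper nonzero ideal stable under all its derivations. By \cite{Cheng}, it is then isomorphic to $\s\otimes\CC[\xi_1,\dots,\xi_n]$ with $\s$ simple and the $\xi_k$ odd. The even part of $\s\otimes(\xi_1,\dots,\xi_n)$ acts both semisimply and nilpotently on the centerless algebra $\ol\fa$, so it is zero. Thus $n=0$, or $n=1$ and $\s$ is a Lie algebra. This leaves three cases, as in \cite{Serganova}.

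\textbf{Case 2, $\ol\fa$ is odd and abelian:} Here $[\fa_\1,\h_\1]\subseteq\z$. Let $x\in\fa_\1$ be a highest weight vector for $\h_\0$. Its weight $\alpha$ is nonzero, so $[x,x]=0$. By Lemma \ref{lem:DS}, the centralizer of $x$ in $\h_\0$ lies in $[x,\h_\1]\subseteq\z$. This centralizer contains $\ker\alpha$ and all positive root vectors. Hence $\h_\0=\ft_\0$ and $\z=\ker\alpha=[x,\h_\1]$.

Two odd weight vectors now commute unless their weights are opposite. By Lemma \ref{lem:DS}, the centralizer in $\h_\1$ of an odd weight vector $y$ is $[y,\ft_\0]=\CC y$. It follows that $\h_\1$ is either $\CC x$, or $\CC x\oplus\CC y$ with $y$ of weight $-\alpha$. Since $\dim\h_\0=\dim\h_\1$, we obtain $\lie p(1)$ or $\lie{gl}(1|1)$.

\textbf{A rank bound:} Suppose $x\in\fa_\1$ is a weight vector with $[x,x]=0$, whose weight $\alpha$ is nonzero on $\ft_\0\cap\fa$. Since $\fa$ acts trivially on $\h/\fa$, the weight space $\h_{-\alpha}$ lies in $\fa$. Lemma \ref{lem:DS} then gives
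\begin{equation}\label{eq:rank}
\ker\alpha\subseteq[x,(\fa_\1)_{-\alpha}].
\end{equation}

\textbf{Case 3, $\ol\fa=\s\otimes\CC[\xi]$ for a simple Lie algebra $\s$:} Here $[\fa_\1,\fa_\1]\subseteq\z$. Applying \eqref{eq:rank} to $x=e\otimes\xi$, for a root vector $e$ of $\s$, we find $\dim\ft_\0/\z=1$. So $\ft_\0/\z$ is a Cartan subalgebra of $\s$. But then $(\ft_\0/\z)\otimes\xi\subseteq\ft_\1$, a contradiction.

\textbf{Case 4, $\ol\fa$ is simple:} First suppose $\ol\fa$ is a Lie algebra or $\lie{osp}(1|2n)$. Its finite-dimensional modules are semisimple \cite{DH}. Hence $\fa=\z\times\s$ for $\s=[\fa,\fa]$, and $\h$ is the product of $\s$ and its centralizer. So $\s$ is a projective $H$-module of nonzero superdimension. The trivial module is a summand of $\s\otimes\s^*$ and is therefore projective, which means that $H$ is linearly reductive.

Otherwise, by Kac's classification \cite{Kac}, $\ol\fa$ is one of $\lie{sl}(m|n)$ with $m\neq n$, $\lie{psl}(n|n)$ with $n\geq2$, $\lie{osp}(m|2n)$ with $m\geq2$, $D(2,1;a)$, $F(4)$, $G(3)$, or $\lie{psq}(n)$ or $\lie{spe}(n)$ with $n\geq3$. Choose an odd root $\beta$ of $\ol\fa$ as follows: $\varepsilon_1-\varepsilon_2$ for $\lie{psq}(n)$, $2\varepsilon_1$ for $\lie{spe}(n)$, and an isotropic root otherwise. Then $2\beta$ is not an even root. The multiplicity of $-\beta$ in $\ol\fa_\1$ is at most $1$, except that it is $2$ for $\lie{psl}(2|2)$. Apply \eqref{eq:rank} to a $\ft_\0$-weight vector in the odd root space of $\beta$. We find that $\h_\0$ has rank at most $2$, or at most $3$ if $\ol\fa=\lie{psl}(2|2)$.

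Suppose $\ol\fa=\lie{psl}(2|2)$, of dimension $6|8$. Then $\dim\h_\0=\dim\h_\1\geq8$, and $\lie{sl}(2)\times\lie{sl}(2)$ is a factor of $\h_\0$. The rank bound forces $\h_\0=\lie{sl}(2)^3$. So $\h_\1/\fa_\1$ is one-dimensional and hence trivial, contradicting $\ft_\1=0$.

The remaining algebras of rank at most $2$ are $\lie{sl}(2|1)\cong\lie{osp}(2|2)$, $\lie{osp}(3|2)$, $\lie{psq}(3)$ and $\lie{spe}(3)$. All have rank exactly $2$, so $\z=0$ and $\h_\0=\fa_\0$. Then $\h_\1/\fa_\1$ is a trivial $\h_\0$-module, and it vanishes since $\ft_\1=0$. Thus $\h=\fa$. Finally, $\lie{psq}(3)$ has $\ft_\1\neq0$, and $\lie{spe}(3)$ has dimension $8|9$, contrary to Lemma \ref{lem:DS}. This leaves $\lie{sl}(2|1)$ and $\lie{osp}(3|2)$.
\end{proof}

\end{document}
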